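\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{complem}[thm]{Complement}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\norb}{\operatorname{Norb}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\specan}{\operatorname{Specan}}

\begin{document}

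\title[Orbifold modifications relative to an open set]{Orbifold modifications relative to\\ an arbitrary open set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X^\circ$ be any dense, Zariski open subset of a compact complex space. We construct two modifications that leave $X^\circ$ unchanged. One is an orbifold outside the closure of the non-orbifold points of $X^\circ$, the other is smooth outside the closure of the singular points of $X^\circ$. In general no modification does both. We also determine the transversal surface quotient singularities for which the singular set always extends to a suborbifold with smooth complement.
\end{abstract}

\maketitle

A point of a complex space $X$ is an {\it orbifold point} if the germ of $X$ there is the quotient of a smooth germ by a finite group. Write $\norb(X)\subset\sing(X)$ for the set of all other points. A modification of $X$ that does not change an open subset $X^\circ$ is singular along the closure of $\sing(X^\circ)$, and fails to be an orbifold along the closure of $\norb(X^\circ)$. We prove that, for each of the two properties, this is the only obstruction.

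\begin{thm}\label{main.thm}
Let $X$ be a compact complex space and $X^\circ\subset X$ an arbitrary dense, Zariski open subset. There are projective, bimeromorphic modifications $Y\to X$ and $Y'\to X$, both isomorphisms over $X^\circ$, such that
\begin{enumerate}
\item $\norb(Y)$ is the closure of $\norb(X^\circ)$ in $Y$, and
\item $\sing(Y')$ is the closure of $\sing(X^\circ)$ in $Y'$.
\end{enumerate}
\end{thm}

\begin{complem}\label{main.compl}
Our $Y$ and $Y'$ are blow-ups of coherent ideals cosupported on $X\setminus X^\circ$, and they are normal if $X^\circ$ is. Every biholomorphism between open subsets of $X$ that respects $X^\circ$ lifts to $Y$ and to $Y'$.
\end{complem}

Koll\'ar and Ou \cite{KO} proved (\ref{main.thm}.1) when $X^\circ$ is locally the product of a manifold and an isolated quotient singularity. Quotient singularities in codimension 2 were treated before in \cite{Ou}. If $X$ is projective and $X^\circ$ is any orbifold, then (\ref{main.thm}.1) is a theorem of Xu; see \cite[Sec.3]{LT}. Its analytic version, left open in \cite{KO}, is the case $\norb(X^\circ)=\emptyset$. For us this case is the first step, and the main point is to allow any singularities on $X^\circ$.

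Part (\ref{main.thm}.2) seems to be new even for projective $X$. It reduces to Hironaka's theorem if $X^\circ$ has isolated singularities. The closest earlier results give more precise models for special classes of singularities: normal crossings in \cite{Kol08, BM12, AT, BB, Wlo26}, and toroidal embeddings in \cite{Wlo20}.

The construction can be iterated. Set $\sing^0U:=U$, and let $\sing^{i+1}U$ be the singular set of the reduced space $\sing^iU$.

\begin{cor}\label{main.cor}
Every complex algebraic variety $U$ has a compactification $\bar U$ such that $\sing^i\bar U$ is the closure of $\sing^iU$ for every $i$. We can choose $\bar U$ normal if $U$ is normal, and projective if $U$ is quasi-projective.
\end{cor}

One would like to have $Y=Y'$ in Theorem~\ref{main.thm}. This is impossible already for 3-folds, and in the setting of \cite{KO}.

\begin{exmp}\label{main.exmp}
Let $\zeta$ be a primitive 8th root of unity, and $G$ the group generated by $g:=\diag(\zeta,\zeta^5,1)$. The involution $(v_1,v_2,t)\mapsto(v_2,v_1,-t)$ conjugates $g$ to $g^5$. Let $\Gamma$ be the group generated by $g$ and this involution, and set
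$$
X:=\PP^3/\Gamma\ \supset\ X^\circ:=(\C^2\times\C^*)/\Gamma.
$$
Then $X^\circ$ has transversal singularity $\frac18(1,5)$ along the curve $S^\circ:=\sing(X^\circ)$. We claim that no modification $Y\to X$ that is an isomorphism over $X^\circ$ is an orbifold whose singular set is the closure of $S^\circ$.

Assume that $Y$ is such. Near the limit point of $S^\circ$ as $t\to0$, write it as $\C^3/H$, where $H$ has no pseudo-reflections. This neighborhood contains a thin tube around a small circle $|t|=\delta$ of $S^\circ$. The fundamental groups of the smooth parts give a homomorphism $G\rtimes\Z\to H$, which maps $G$ isomorphically onto the stabilizer of a point over $S^\circ$. So $H$ has a 2-subgroup, generated by $g$ and by an element that conjugates $g$ to $g^5$.

This subgroup is neither cyclic nor generalized quaternion, hence it contains an involution $h$ other than the central element $g^4$. Since there are no pseudo-reflections, in suitable coordinates
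$$
g^4=\diag(-1,-1,1)\quad\mbox{and}\quad h=\diag(1,-1,-1).
$$
By assumption, the pointwise stabilizer of every line is either trivial or of type $\frac18(1,5)$. Therefore $H$ contains $\diag(i,i,1)$ and $\diag(1,i,i)$, hence also $\diag(i,1,-i)$. The latter fixes a line, but no element of $\frac18(1,5)$ has eigenvalues $i,-i$. This is a contradiction.
\end{exmp}

Singularities in codimension 2 are the ones that matter for orbifold Chern classes, and for these we can say exactly when such problems occur. For an orbifold $Y$, we call $\sing(Y)$ a {\it suborbifold} if its preimage is smooth in every local presentation $\C^n\to\C^n/H$ without pseudo-reflections.

\begin{thm}\label{codim2.thm}
For a nontrivial finite group $G\subset\GL_2(\C)$ without pseudo-reflections, the following are equivalent.
\begin{enumerate}
\item Let $X^\circ\subset X$ be as in Theorem~\ref{main.thm}, and assume that every singularity of $X^\circ$ is the product of $\C^2/G$ and a manifold. Then there is a projective modification $Y\to X$, which is an isomorphism over $X^\circ$, such that $Y$ is an orbifold, and $\sing(Y)$ is a suborbifold, equal to the closure of $\sing(X^\circ)$.
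\item Either $\det(G)\subset\C^*$ has odd order, or $G$ is of type $\frac1r(1,a)$ with $a^2\not\equiv1\bmod r$.
\end{enumerate}
The conclusion of {\rm(1)} also holds if several groups satisfying {\rm(2)} occur on $X^\circ$. If they are all in $\SL_2(\C)$, then $Y$ can be chosen with canonical singularities.
\end{thm}

We do not know a similar list in higher codimension. Note also that Theorem~\ref{main.thm} does not describe the singularities along the closures that appear in it.

\begin{notation}
Complex spaces are reduced. A {\it modification} is a proper, bimeromorphic morphism. If it is an isomorphism over an open set, we identify this set with its preimage. We write {\it snc} for simple normal crossing.

The group of $m$th roots of unity, also viewed as scalar matrices, is denoted by $\mu_m$, and $\zeta_m:=e^{2\pi i/m}$. The group of type $\frac1r(1,a)$ is generated by $\diag(\zeta_r,\zeta_r^a)$. A finite subgroup of $\GL_2$ is {\it small} if it has no pseudo-reflections, that is, if it acts freely on $\C^2\setminus\{0\}$.
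\end{notation}

\begin{say}[Outline of the proof]\label{plan}
Set $B:=X\setminus X^\circ$, and let $Z\subset X$ be the closure of $\norb(X^\circ)$ or of $\sing(X^\circ)$. There are 3 steps.

\medskip
\ref{plan}.1 (Modifying too much) In Section~\ref{sec.1} we construct an orbifold $\tilde X\to X$ that changes $X$ over both $B$ and $Z$. As in Xu's proof, we use frames and Kirwan's partial resolution. We apply the latter only to one fixed representation of $\GL_n$, so no ample line bundle is needed. This gives local Galois covers, which we resolve and patch as in \cite{KO}. For (\ref{main.thm}.2), an ordinary log resolution serves as $\tilde X$.

\medskip
\ref{plan}.2 (Restoring $X^\circ$) Each divisor in an open cone of relatively ample divisors on $\tilde X$ gives an ideal $\fa\subset\OO_X$ whose blow-up is $\tilde X$. We take finitely many of these, and a power $\fb$ of the ideal of $B$. Then we blow up
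$$
J:=\fb+\fa_1+\cdots+\fa_t.
$$
This does not change $X^\circ$. Outside the birational transform of $Z$, the normalization of the blow-up is an open subset of a toroidal modification of $\tilde X$.

\medskip
\ref{plan}.3 (Choosing the ideals) The new toroidal singularities usually run into the birational transform of $Z$, and then we are no better off than before. Those that do so come from the facets of a certain cone. In Section~\ref{sec.2} we make these facets regular by a small perturbation. The remaining singularities then form a compact set that can be resolved separately; see Section~\ref{sec.3}.

\medskip
Theorem~\ref{codim2.thm} is proved in Section~\ref{sec.4}, which depends only on Section~\ref{sec.1}.
\end{say}

\section{Extending the orbifold charts}\label{sec.1}

\begin{say}[Admissible modifications]\label{adm.say}
Let $X$ be compact and $R\subset X$ a nowhere dense, Zariski closed subset. A modification $h:X'\to X$ is {\it $R$-admissible} if it is an isomorphism over $X\setminus R$, and there is an effective Cartier divisor $A$, supported over $R$, such that $-A$ is $h$-ample. Examples are blow-ups of ideals cosupported in $R$, finite modifications that are isomorphisms over $X\setminus R$, and composites of these.

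\medskip
\ref{adm.say}.1. {\it If $\supp A=h^{-1}(R)$ and $M$ is sufficiently divisible, then $h$ is the blow-up of an ideal $\fa\subset\OO_X$ such that $\fa\OO_{X'}=\OO_{X'}(-MA)$.}

\medskip
Indeed, let $-M_0A$ be relatively very ample. The ideal $h_*\OO_{X'}(-M_0A)$ of $h_*\OO_{X'}$ vanishes on the preimage of $R$ in $\specan h_*\OO_{X'}$. By the Nullstellensatz, its high powers lie in the conductor, hence in $\OO_X$. Any of these powers works.
\end{say}

\begin{say}[Atlases]\label{atlas.say}
We use a version of the orbispaces of \cite{Ou}. A {\it chart} of a normal space $Y$ is a normal space $U'$, with an action of a finite group $H$ that is free on a dense open set, and an open embedding $U'/H\subset Y$. An {\it atlas} is a set of charts covering $Y$, such that any two points of the charts with the same image in $Y$ have neighborhoods that are isomorphic over $Y$. All local isomorphisms over $Y$ between charts are called {\it transition maps.} The {\it trivial} atlas consists of $Y$ itself. An orbifold has a {\it standard} atlas, whose charts are smooth and whose stabilizers have no pseudo-reflections.

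Suppose that each chart is given a normal modification, and that the transition maps lift. Then the quotients of the new charts glue to a modification of $Y$, and the new charts form an atlas on it. An effective Cartier divisor on finitely many charts that is preserved by the transition maps has a multiple that descends, by taking norms. Thus blow-ups of the charts give admissible modifications.

We use resolution and principalization in their functorial form \cite{BM97, Kol07, Tem}. Over a relatively compact open set these are finite sequences of blow-ups. The centers lie over the singular set, respectively over the cosupport of the ideal, and both procedures commute with smooth morphisms. Principalization turns an ideal on a manifold into a combination of the exceptional divisors of the individual steps; these are smooth and their sum is snc. We always apply the procedures to the disjoint union of finitely many, slightly shrunk charts. Then every step is compatible with the transition maps.
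\end{say}

\begin{say}[Kirwan's partial resolution]\label{kirwan.say}
Let $W$ be a representation of $\GL_n\times L$, where $L$ is an algebraic group, and set $Q:=W/\!/\GL_n$. Let $W^s\subset W$ be the set of {\it stable} points, that is, those with closed $\GL_n$-orbit and finite stabilizer. Assume that $W^s\neq\emptyset$.

By \cite{Kir} or \cite[2.11]{ER}, there is a canonical smooth $\GL_n$-variety $\tilde W\to W$, isomorphic to $W$ over $W^s$, with finite stabilizers and with a good geometric quotient $\tilde Q$. The map $\tilde Q\to Q$ is a composite of canonical blow-ups whose centers avoid $W^s/\GL_n$. Being canonical, the construction is $L$-equivariant. So $\tilde Q$ is the blow-up of an $L$-invariant ideal $I\subset\OO_Q$ whose cosupport avoids $W^s/\GL_n$.

By Luna's slice theorem, every $w\in\tilde W$, with stabilizer $\Gamma_w$, lies on a $\Gamma_w$-invariant local submanifold $\Sigma$ such that $\Sigma/\Gamma_w$ is open in $\tilde Q$, and has preimage $\GL_n\times_{\Gamma_w}\Sigma$.
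\end{say}

\begin{prop}\label{orb.prop}
Let $X$ be a compact complex space. Then $\norb(X)$ is Zariski closed. For every nowhere dense, Zariski closed $R\supset\norb(X)$, there is an $R$-admissible modification $\tilde X\to X$ and an atlas on $\tilde X$ such that
\begin{enumerate}
\item the charts are smooth, and they are standard over $X\setminus R$, and
\item the preimage of $R$ on the charts is an snc divisor, which is a finite sum of smooth divisors, each preserved by the transition maps.
\end{enumerate}
If $R\supset\sing(X)$, then the atlas can be chosen trivial.
\end{prop}

Proof. The last claim is log resolution. For the rest we may normalize, and assume that $X$ has pure dimension $n\geq1$.

At an orbifold point $x$, the stabilizer $\Gamma_x$ in a standard chart is the local fundamental group of $X\setminus\sing(X)$. A Whitney stratification of $(X,\sing(X))$ has finitely many connected strata, and the pair is topologically locally trivial along each of them \cite{Mat}. So there is an $m$ such that $|\Gamma_x|\leq m$ for all orbifold points.

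\medskip
\ref{orb.prop}.3 (Local maps to $Q$) For $1\leq d\leq m$, let $W_d$ be the space of degree $d$ forms on $\C^n$, and $W_{-d}$ its dual. Correspondingly, set ${\mathcal F}_d:=(\operatorname{Sym}^d\Omega_X)^{**}$ and ${\mathcal F}_{-d}:={\mathcal F}_d^*$. Choose $N$ such that these $2m$ sheaves are locally generated by $N$ sections. We use the notation of (\ref{kirwan.say}) for
$$
W:=\textstyle{\bigoplus_{1\leq|d|\leq m}}W_d\otimes\C^N\quad\mbox{and}\quad L:=(\GL_N)^{2m}.
$$
Let $s$ be a choice of $N$ generators of each ${\mathcal F}_d$ over an open set $U$. At a smooth point, a basis of the tangent space turns the value of $s$ into a vector of $W$, whose $\GL_n$-orbit is independent of the basis. Since $U$ is normal, we get a holomorphic map $\phi_s:U\to Q$.

Over a local ring, two surjections from a free module of rank $N$ onto the same module differ by an automorphism of the free module. So, for another choice $s'$, locally there is a holomorphic map $g:U\to L$ such that
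$$
\phi_{s'}=g\cdot\phi_s.\eqno{(*)}
$$

\ref{orb.prop}.4 (Orbifold points are stable) Let $0\in U'\subset\C^n$ be a standard chart at an orbifold point $x$, with linear action of $\Gamma=\Gamma_x$. Sections of ${\mathcal F}_d$ are the same as $\Gamma$-equivariant holomorphic maps $U'\to W_d$. Thus $s$ gives an equivariant map $\tilde s:U'\to W$. Constant maps to $W_d^\Gamma$ are sections, so the components of $w:=\tilde s(0)$ span $W_d^\Gamma$ for every $d$.

By Noether's bound, the invariants of degree $\leq m$ generate the ring of $\Gamma$-invariants, both on $\C^n$ and on its dual. Hence the stabilizer of $w$ in $\GL_n$ is exactly $\Gamma$. These generators also define proper maps on $\C^n$ and on its dual. So, if a sequence $g_kw$ is bounded, then the $g_k^{-1}$ and the $g_k$ are bounded. Therefore the orbit of $w$ is closed, and $w\in W^s$. In particular, smooth points of $X$ give stable points with trivial stabilizer.

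\medskip
\ref{orb.prop}.5 (The atlas) Since $I$ is $L$-invariant, $(*)$ shows that its pull-backs by the $\phi_s$ glue to a coherent ideal on $X$. Its cosupport $R_1$ contains no orbifold points. Let $X_1\to X$ be its normalized blow-up. Each $\phi_s$ lifts to a map from the preimage $U_1\subset X_1$ of $U$ to $\tilde Q$, and the lifts again satisfy $(*)$.

For a slice $\Sigma$ as in (\ref{kirwan.say}), let $U_{s,\Sigma}$ be the normalization of the reduced fiber product $U_1\times_{\tilde Q}\Sigma$. The projection of this fiber product to $U_1$ is open, and $\Gamma_w$ acts freely over the smooth points of $X$. So $U_{s,\Sigma}$ is a chart of $X_1$.

To compare these charts, let $P$ be the normalization of the reduced $U_1\times_{\tilde Q}\tilde W$. By $(*)$, as a $\GL_n$-space over $X_1$ it is locally independent of $s$. It is locally equal to $\GL_n\times_{\Gamma_w}U_{s,\Sigma}$. Two points of two charts with the same image in $X_1$ lie in the same orbit in $P$. After a translation they coincide, and then projection along the orbits identifies the two germs over $X_1$. Thus we have an atlas.

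At an orbifold point we may use a slice through $w=\tilde s(0)$. Near $0$ we can write uniquely $\tilde s(u)=g(u)\sigma(u)$, with $g(u)\in\GL_n$ close to 1 and $\sigma(u)\in\Sigma$. By uniqueness, $\sigma$ is $\Gamma$-equivariant. The induced map $U'\to(U'/\Gamma)\times_{\Sigma/\Gamma}\Sigma$ is finite, and bijective over the smooth points of $X$, so it is the normalization. Hence our atlas is standard over the orbifold points.

\medskip
It follows that $\norb(X)$ is the union of $R_1$ and of the image of the singular sets of the charts, so it is Zariski closed. Finally we resolve the charts, and principalize the pull-back of the ideal of $R$, as in (\ref{atlas.say}). \qed

\section{Cones with regular walls}\label{sec.2}

The next example shows the problem in (\ref{plan}.3) and how to avoid it.

\begin{exmp}
The blow-up of $(x_1x_2,y^6)$ in $\C^3$ has a chart $(x_1x_2=uy^6)$. It is singular along the $u$-axis, which meets the birational transform $(u=0)$ of $(x_1x_2=0)$, but is not contained in it.

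If we blow up $(x_1^3x_2^2,y^6)$ instead, then the normalization of the chart $(x_1^3x_2^2=uy^6)$ is smooth where $u\neq0$. For instance, the fiber $u=1$ is normalized by $(a,b)\mapsto(a^2,b^3,ab)$.
\end{exmp}

Coprime exponents play the same role for the smoothness of Seifert bundles \cite{Kol04}. With several $y$-variables one monomial is not enough, and we use the following. Recall that a cone is {\it regular} if it is generated by part of a basis of the lattice.

\begin{lem}\label{cone.lem}
Let $e_1,\dots,e_r,f_1,\dots,f_s$ be the standard basis of $\Z^{r+s}$, where $r,s\geq1$, and $\sigma\subset\R^{r+s}$ the cone they generate. Let $\ell$ be a rational linear form such that $\ell(e_i)>0>\ell(f_j)$ for all $i,j$. Then there are rational linear forms $\ell_1,\dots,\ell_t$, arbitrarily close to $\ell$, such that for
$$
\Pi:=\{v\in\sigma:\ell_k(v)\geq0\mbox{ for all }k\},
$$
each of the {\rm walls} $\Pi\cap(\ell_k=0)$ is a regular cone.
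\end{lem}

Proof. By the prime number theorem, there are $2rs$ distinct primes $p_{ij},q_{ij}$ such that $p_{ij}/q_{ij}$ is as close to $-\ell(f_j)/\ell(e_i)$ as we like. Set
$$
w_{ij}:=p_{ij}e_i+q_{ij}f_j,
$$
and let $\Pi\subsetneq\sigma$ be the cone generated by all the $e_i$ and $w_{ij}$. It has dimension $r+s$. Let $\ell_k\geq0$ be those facet inequalities of $\Pi$ that do not hold on all of $\sigma$. They define $\Pi$ inside $\sigma$.

Fix $k$. Then $\ell_k(f_j)<0$ for some $j$, and $\ell_k(w_{ij})\geq0$ gives that $\ell_k(e_i)>0$ for every $i$. So the facet is generated by the $w_{ij}$ that it contains. View these as the edges of a bipartite graph with vertices $e_1,\dots,f_s$. Along each edge
$$
-\ell_k(f_j)/\ell_k(e_i)=p_{ij}/q_{ij}.\eqno{(\ref{cone.lem}.1)}
$$
A cycle would give a nontrivial multiplicative relation between distinct primes, so there are no cycles. There are at least $r+s-1$ edges, hence the graph is a spanning tree. Scale $\ell_k$ so that $\ell_k(e_1)=\ell(e_1)$. Following (\ref{cone.lem}.1) along the tree shows that $\ell_k$ is close to $\ell$.

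It remains to check that the edges $w_{ij}$ of the tree are linearly independent modulo every prime $p$. The edges that occur in a nontrivial relation form a nonempty forest, which has at least two leaves. At a leaf $e_i$ (resp.\ $f_j$), on the edge $w_{ij}$, the relation forces $p=p_{ij}$ (resp.\ $p=q_{ij}$). So two of our $2rs$ primes equal $p$, a contradiction. \qed

\section{Resolution outside a subspace}\label{sec.3}

\begin{defn}
Let $X$ be a compact complex space, and $I_B$ a coherent ideal with nowhere dense cosupport $B$. Let $Y$ be a space over $X$ in which the preimage of $X\setminus B$ is dense. We call $Y$ {\it $B$-normal} if $I_B\OO_Y$ is invertible, and every germ of a weakly holomorphic function on $Y$ that is holomorphic over $X\setminus B$ is holomorphic.
\end{defn}

\begin{prop}\label{key.prop}
With $X$ and $B$ as above, let $Z\subset X$ be a nowhere dense, Zariski closed subset such that $Z\setminus B$ is dense in $Z$. Assume that $X\setminus(B\cup Z)$ is an orbifold. Then there is a $B$-admissible modification $Y\to X$ with the following properties, where $Z_Y$ is the closure of $Z\setminus B$ in $Y$.
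\begin{enumerate}
\item $Y\setminus Z_Y$ is an orbifold. It is smooth if $X\setminus(B\cup Z)$ is smooth.
\item $Y$ is $B$-normal.
\item If $Z$ is $B$-normal, then $Z_Y\to Z$ is an isomorphism.
\end{enumerate}
\end{prop}

Proof. If $B=\emptyset$, take $Y=X$. Otherwise blow up $I_B$ and the ideal of $Z$, and then apply Proposition~\ref{orb.prop} to the preimage of $B\cup Z$. We use the trivial atlas if $X\setminus(B\cup Z)$ is smooth. We get a $(B\cup Z)$-admissible $h:\tilde X\to X$. If $Z=\emptyset$, take $Y=\tilde X$. Assume from now on that $Z\neq\emptyset$.

\medskip
\ref{key.prop}.4 (The ideal) Let $A$ be as in (\ref{adm.say}). Adding the Cartier divisors defined by the ideals of $B$ and $Z$, we may assume that $\supp A=h^{-1}(B\cup Z)$. Let $C$ be the divisor defined by $I_B^c$ for some $c\gg1$. Split the smooth divisors in (\ref{orb.prop}.2) according to the multiplicities of $A$ and $C$ along their components. Then on the charts
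$$
A=\sum_{i=1}^ra_iE_i+\sum_{j=1}^sb_jF_j\quad\mbox{and}\quad C=\sum_{j=1}^sc_jF_j,
$$
where $a_i>0$ and $c_j>b_j>0$. A rational linear form $\lambda$ on $\R^{r+s}$ gives a divisor $D(\lambda):=\sum\lambda(e_i)E_i+\sum\lambda(f_j)F_j$, which descends to a $\Q$-Cartier $\Q$-divisor on $\tilde X$. Define $\ell$ by $D(\ell)=A-C$.

Relative ampleness is an open condition. So we can choose $\ell_1,\dots,\ell_t$ and $\Pi$ as in Lemma~\ref{cone.lem} such that $\ell_k(e_i)>0>\ell_k(f_j)$, the divisors
$$
A_k:=C+D(\ell_k)
$$
have positive coefficients, and the $-A_k$ are $h$-ample. By (\ref{adm.say}.1), for a suitable $M$ there are ideals $\fa_k\subset\OO_X$, each with blow-up $\tilde X$, such that $\fa_k\OO_{\tilde X}=\OO_{\tilde X}(-MA_k)$. Set
$$
\fb:=I_B^{cM}\quad\mbox{and}\quad J:=\fb+\fa_1+\cdots+\fa_t.
$$
Let $Y_0\to X$ be the blow-up of $J$. It is $B$-admissible. At each point of $Y_0$, at least one of $\fb,\fa_1,\dots,\fa_t$ generates the invertible ideal $J\OO_{Y_0}$. Let $Z_0\subset Y_0$ be the set where no $\fa_k$ generates it, and $K\subset Y_0$ the set where $\fb$ does not generate it. These are disjoint and Zariski closed, and $K$ lies over $B$.

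\medskip
\ref{key.prop}.5 (Toric description) Let $\hat X\to\tilde X$ be the normalized blow-up of $J\OO_{\tilde X}$. The normalized blow-ups of $J$ on the charts of $\tilde X$ give an atlas on $\hat X$. There is a proper surjection $g:\hat X\to Y_0$. Let $\hat E\subset\hat X$ be the birational transform of $\sum E_i$, that is, the closure of the preimage of $Z\setminus B$. We claim that
\begin{itemize}
\item[(a)] $g^{-1}(Z_0)=\hat E$, and
\item[(b)] the charts of $\hat X$ are smooth over $Y_0\setminus(Z_0\cup K)$.
\end{itemize}

Near a point of a chart of $\tilde X$, the equations of the $E_i,F_j$ through it are part of a coordinate system, and $J$ is a monomial ideal in them. These divisors determine a face of $\sigma$. Subdivide this face into the domains of linearity of
$$
\psi:=\min\{0,\ell_1,\dots,\ell_t\}.
$$
The chart of $\hat X$ is open in the product of the resulting toric variety with a manifold. Let $y$ be a point of it, $\tau$ the cone of its torus orbit, and $v$ a vector in the relative interior of $\tau$. Then $\fa_k$ generates $J$ at $y$ iff $\psi(v)=\ell_k(v)$, and $\fb$ generates $J$ at $y$ iff $\psi(v)=0$. In the latter case $\tau$ is the smallest face of $\Pi$ containing $v$.

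If $y$ lies over $Y_0\setminus(Z_0\cup K)$, then $\psi(v)=\ell_k(v)=0$ for some $k$. So $\tau$ is a face of a wall, hence regular. This proves (b).

If $y$ lies over $Z_0$, then $\ell_k(v)>0$ for every $k$. So $\tau=\Pi\cap\sigma'$, where $\sigma'$ is the smallest face of $\sigma$ containing $v$. Since $\ell_k(f_j)<0$, this face contains some $e_i$. Then $e_i\in\tau$, so $y$ is on the birational transform of $E_i$. Conversely, $g^{-1}(Z_0)$ is closed and contains the preimage of $Z\setminus B$, since $J$ is the unit ideal there and the $\fa_k$ vanish. This proves (a).

\medskip
\ref{key.prop}.6 (Construction of $Y$) Near every point of $Y_0\setminus Z_0$ some $\fa_k$ is invertible, so $Y_0\setminus Z_0\to X$ lifts to $\tilde X$. Since $J$ is also invertible, the normalization of $Y_0\setminus Z_0$ maps to $\hat X$. This map and $g$ are inverse to each other on a dense open set. Hence $\hat X\setminus\hat E$ is the normalization of $Y_0\setminus Z_0$.

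Let ${\mathcal A}$ be the sheaf of weakly holomorphic functions on $Y_0$ that are holomorphic over $X\setminus B$. If $\nu$ denotes the normalization, then ${\mathcal A}/\OO_{Y_0}$ consists of the sections of $\nu_*\OO/\OO_{Y_0}$ supported over $B$, so ${\mathcal A}$ is coherent. Set $Y_1:=\specan{\mathcal A}$. Then $Y_1\to Y_0$ is finite, and an isomorphism over $X\setminus B$. It is the normalization over $Y_0\setminus Z_0$, because $X\setminus(B\cup Z)$ is normal.

The map $g$ lifts to a proper surjection $\hat X\to Y_1$. By (a), the preimage $Z_1\subset Y_1$ of $Z_0$ is the image of $\hat E$, so it is the closure of $Z\setminus B$. Moreover $Y_1\setminus Z_1\cong\hat X\setminus\hat E$ carries an atlas. By (b), the singular points of its charts lie over the compact set $K$, which is disjoint from $Z_0$.

Resolve these charts as in (\ref{atlas.say}). This changes $Y_1\setminus Z_1$ only over $K$, so it extends to a $B$-admissible modification $Y\to Y_1$ that is an isomorphism near $Z_1$. Now $Y\setminus Z_Y$ has an atlas with smooth charts. This atlas is trivial if the atlas of $\tilde X$ is, proving (1).

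Outside $Z_Y$, the space $Y$ is normal and maps to $\tilde X$. Near $Z_Y$ it equals $\specan{\mathcal A}$, and $\fb\OO_Y=J\OO_Y$ is invertible, hence so is $I_B\OO_Y$. This shows (2).

Finally, $Z_0$ is the birational transform of $Z$, so it is the blow-up of $J\OO_Z=\fb\OO_Z$. If $Z$ is $B$-normal, then $Z_0\cong Z$. Thus $Z_Y\to Z$ is a finite modification that is an isomorphism over $Z\setminus B$, hence everywhere. \qed

\begin{say}[Proof of Theorem~\ref{main.thm} and Complement~\ref{main.compl}]
Let $I_B$ be the ideal of $B:=X\setminus X^\circ$. Let $Z$ be the closure of $\norb(X^\circ)$, respectively of $\sing(X^\circ)$. It is a union of irreducible components of $\norb(X)$, respectively of $\sing(X)$, hence Zariski closed. Proposition~\ref{key.prop} gives $Y$ and $Y'$, such that $\norb(Y)$ and $\sing(Y')$ are contained in the required closures. The opposite inclusions are clear.

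By (\ref{key.prop}.2) these spaces are normal if $X^\circ$ is, and $I_B$ becomes invertible on them. So they are blow-ups of ideals by (\ref{adm.say}.1).

Besides functorial resolution and principalization, the construction uses the sheaves ${\mathcal F}_d$, the ideals of $B$ and $Z$, and finitely many choices that are made once for the whole space: the ideal $I$ in each dimension, the forms $\ell_k$, and various integers. A local biholomorphism that respects $X^\circ$ also respects $B$ and $Z$. So it lifts step by step to all our spaces, and locally to their charts, preserving each $E_i$ and $F_j$. \qed
\end{say}

\begin{say}[Proof of Corollary~\ref{main.cor}]
We show, by induction on the dimension, that a compact space $X$ has a $B$-admissible, $B$-normal modification $Y$ such that $\sing^iY$ is the closure of $\sing^i(X\setminus B)$ for every $i$.

Let $Z$ be the closure of $\sing(X\setminus B)$, and $Z'\to Z$ the modification given by induction. By (\ref{adm.say}.1) it is the blow-up of an ideal cosupported in $B$. Blowing up the preimage of this ideal in $\OO_X$, and pulling back $I_B$, we may assume that $Z=Z'$. Proposition~\ref{key.prop} now gives $Y$ such that $\sing(Y)=Z_Y\cong Z$, as needed.

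Apply this to any algebraic compactification $X$ of $U$, chosen projective if $U$ is quasi-projective. By (\ref{adm.say}.1), $Y$ is the blow-up of a coherent ideal, and this ideal is algebraic by GAGA. \qed
\end{say}

\section{Transversal surface singularities}\label{sec.4}

\begin{say}[The groups]\label{groups.say}
Brieskorn's list \cite[Sec.2]{Bri} of the small subgroups $G\subset\GL_2$, up to conjugacy, can be sorted as follows.
\begin{enumerate}
\item Type $\frac1r(1,a)$ with $a^2\not\equiv1\bmod r$.
\item $G=\{\lambda h:\lambda^{2m}=\epsilon(h)\}$. Here $m$ is an odd multiple of 3, $h$ runs through the binary tetrahedral group, and $\epsilon$ is a character of order 3 of the latter.
\item $G=\mu_m\times G_0$, where $G_0\subset\SL_2$, and $m$ is odd and prime to $|G_0|$.
\item Type $\frac1r(1,a)$ with $a^2\equiv1\bmod r$ and $|\det(G)|$ even.
\item $G$ is generated by $\diag(\zeta_{2k},\zeta_{2k}^{-1})$ and $\zeta_{4m}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, where $m$ is even and $k\geq3$ is prime to $m$.
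\end{enumerate}
A cyclic group with $a^2\equiv1$ and $|\det(G)|$ odd belongs to (3), since each of its Sylow subgroups is scalar of odd order or lies in $\SL_2$. Condition (\ref{codim2.thm}.2) holds in cases (1--3) and fails in cases (4--5).

Let $N\subset\GL_2$ be the normalizer of $G$. In case (1) it is the diagonal torus. In case (2) it is $\C^*G$, since the other elements of the binary octahedral group invert $\epsilon$. In case (3) with $G_0$ nonabelian, $N/\C^*G$ is $S_3$ if $G_0$ is the quaternion group $Q_8$, and has order $\leq2$ otherwise.
\end{say}

\begin{say}[Product charts]\label{prod.say}
Assume that every singularity of $X^\circ$ is the product of a surface quotient singularity and a manifold. Set $B:=X\setminus X^\circ$. For a normal, $B$-admissible $Y\to X$, let $S\subset Y$ be the closure of $\sing(X^\circ)$.

We work with charts that cover $S$, are standard over $X^\circ$, and satisfy the atlas condition at the points over $S$. We call them {\it product charts} if, near every such point, with stabilizer $H$, the following holds. The chart is $V\times T$, where $V=\C^2$ and $T$ is normal. The group $H$ acts on each factor, and on $V$ by a linear representation $\rho$. The preimage of $S$ is $\{0\}\times T$, and the preimage of $B$ is $V\times\partial T$ for some $\partial T\subset T$. Then $\rho$ identifies the kernel of the action on $T$ with the transversal group $G$, and locally $S=T/H$.

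The charts of Proposition~\ref{orb.prop}, for $R=B$, are product charts. To see this, linearize $H$ so that the components of the preimage of $B$ are given by eigencoordinates $t_j$. Let $G'\subset H$ be the normal subgroup that fixes every $t_j$, and $T$ its fixed space. All stabilizers of points over $X^\circ$ lie in $G'$. The $t_j$ do not vanish identically on $T$, so $G'$ is itself such a stabilizer. Thus $T$ has codimension 2, and $G'$ acts as $G$ on the invariant complement $V$, where the $t_j$ vanish.

The blow-ups below have their centers over $S\setminus X^\circ$, and are preserved by the transition maps. So they give $B$-admissible modifications of $Y$. We may treat the connected components of $S$ one at a time, and fix $G$. Let $v_1,v_2$ be linear coordinates on $V$.

\medskip
\ref{prod.say}.1 (Blowing up $S$) Let ${\mathcal I}\subset\OO_S$ be an ideal cosupported over $B$. Take the normalized blow-up of the preimage of ${\mathcal I}\OO_T$ in $\OO_{V\times T}$. Near the birational transform of $T$ it is $V\times T'$. Here $T'$ is the normalized blow-up of ${\mathcal I}\OO_T$, and the new coordinates on $V$ are $v_i/u$, where $u\in{\mathcal I}$ generates ${\mathcal I}\OO_{T'}$. So we again have product charts, $\rho$ is replaced by its restrictions, and $S$ by the normalized blow-up of ${\mathcal I}$.

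We may thus assume that $S$ is smooth, and $S\setminus X^\circ$ is an snc divisor with irreducible components $D_j$.

\medskip
\ref{prod.say}.2 (Taking roots) Let $s_1,\dots,s_k$ be local equations of the $D_j$ through a point. The cover $T\to S$ is \'etale over $X^\circ$. So, for $M$ sufficiently divisible, it is dominated by the smooth cover $T_M$ given by $t_j^M=s_j$. Replace $T$ by $T_M$, and $H$ by $H\times_{H/G}(\Z/M)^k$. This does not change $Y$.

The new germ is obtained from $V\times T$ by adjoining the $M$th roots of the $s_j$ and normalizing. The divisor of $s_j$ on $V\times T$ is supported on $V\times\partial T$, and its multiplicities can be read off on $T$. So it does not depend on the product decomposition, and the new charts are compatible.

Choose $\gamma_j\in H$ that multiplies $t_j$ by $\zeta_M$ and fixes the other coordinates of $T_M$. The coset $c_j:=\rho(\gamma_j)G\in N/G$ is the monodromy around $D_j$. The pair $(G,c_j)$ is constant along $D_j$ up to conjugation. At each point, $\rho(H)/G$ is abelian, and generated by the $c_j$ of the $D_j$ through that point. We can replace $M$ by a multiple at any time without changing the $c_j$. In particular, we may assume that $\rho(\gamma_j)^M=1$.

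\medskip
\ref{prod.say}.3 (Scalar twists) Blow up the reduced preimage $(t_j=v_1=v_2=0)$ of $D_j$. The new coordinates along $T$ are $v_i/t_j$. This multiplies $c_j$ by $\zeta_M^{-1}$ and leaves the other $c_i$ alone. By repeating it, we can multiply $c_j$ by any root of unity.

\medskip
\ref{prod.say}.4 (Elementary transformations) View $V$ as the normal space of $T$. Suppose that, at all points over $D_j$, its two coordinate axes are individually preserved by the transition maps, in particular by $H$. Then so is the ideal $(t_j,v_1)^2+(v_2)$. Blowing it up gives the new coordinates $v_1/t_j$ and $v_2/t_j^2$. This multiplies $c_j$ by $\diag(\zeta_M^{-1},\zeta_M^{-2})$ and leaves the other $c_i$ alone. Similar steps are used for standard models of conic bundles \cite{Sar}.
\end{say}

\begin{lem}\label{small.lem}
If $G$ is as in {\rm(\ref{groups.say}.1--3)}, then these operations lead to product charts for which every $\rho(H)$ is small.
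\end{lem}

Proof. In case (\ref{groups.say}.1), the transition maps preserve both eigenlines of $G$, and the $\rho(\gamma_j)$ are diagonal. Using (\ref{prod.say}.3--4) we arrange that every $c_j=G$. In case (\ref{groups.say}.2), scalar twists alone achieve this.

Now let $G=\mu_m\times G_0$, and let $o_j$ be the order of $c_j$ in $N/\C^*G$. Assume first that every $o_j$ is prime to $m$. By scalar twists we arrange that $\det(c_j)\subset\mu_m$, and that $c_j=G$ if $o_j=1$. Since $m$ is odd, $\rho(H)=\mu_m\times H_0$ with $H_0\subset\SL_2$. The order of $c_j$ in $N/G$ divides $2o_j$, so $|H_0|$ is prime to $m$. If $\lambda\in\mu_m$, $h\in H_0$, and $\lambda h$ has eigenvalue 1, then $\lambda=1$, and hence $h=1$. Thus $\rho(H)$ is small. Two cases remain.

\medskip
\ref{small.lem}.1 ($G_0$ is cyclic) Let $\kappa$ be the $m$-primary part of the ratio of the eigenvalues of $\rho(\gamma_j)$; it is defined up to inversion. Either $G$ is scalar, or $N$ consists of the diagonal and antidiagonal matrices, and the latter have $\kappa=1$. The eigenvalue ratios of $G$ have order prime to $m$. So $\kappa^{\pm1}$ depends only on $c_j$, and if $\kappa\neq1$, then so do the eigenlines.

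If $\kappa\neq1$, then $\kappa\neq\kappa^{-1}$, since $m$ is odd. Fixing one of the two values orders the eigenlines along the whole $D_j$, so (\ref{prod.say}.4) applies. It multiplies the eigenvalue ratio, which lies in $\mu_M$, by $\zeta_M$. We repeat this, keeping the order of the lines, until $\kappa=1$. Then $o_j$ is prime to $m$, and we conclude as above.

\medskip
\ref{small.lem}.2 ($G_0=Q_8$ and $3\mid m$) Call $D_j$ {\it bad} if $o_j=3$. At a point of $S$, the images of the $c_j$ in $S_3$ commute. So the classes of two bad divisors that meet are equal or inverse. If we blow up a stratum of $\sum D_j$ using (\ref{prod.say}.1--2), the class of the exceptional divisor is the product of the classes of the $D_j$ containing the stratum. Indeed, the same holds for small loops around these divisors.

Blow up, one at a time, the components of the intersections of two bad divisors with inverse classes. Then do the same for the triple intersections of bad divisors. Neither step creates a bad divisor. The remaining intersections of two bad divisors are disjoint from each other, and have equal classes. Blow these up, and repeat the first step. Now the bad divisors are pairwise disjoint, so they only meet $D_i$ with $o_i=1$.

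Twist along the divisors that are not bad as before. For a bad $D_j$ we arrange that $c_j=\lambda hG$, where $h\in\SL_2$ has order 3, and $\lambda$ has order $3^{e+1}$, with $3^e$ the 3-part of $m$. Along $D_j$ we get $\rho(H)=G\cup c_j\cup c_j^{-1}$. An element of $c_j^{\pm1}$ is the product of a scalar whose order is divisible by 9 and of an element of the binary tetrahedral group. So it does not have eigenvalue 1. \qed

\begin{say}[Proof of (\ref{codim2.thm}.2) $\Rightarrow$ (\ref{codim2.thm}.1)]
Take product charts as in Lemma~\ref{small.lem}, along all components of $S$. Replace $V\times T$ by $V\times(T/\ker\rho)$, with group $\rho(H)$. These charts are again compatible along $S$. They are \'etale over $Y\setminus S$, since $\rho(H)$ is small. Together with the trivial chart $Y\setminus S$ they form an atlas on $Y$, whose charts are smooth over $X^\circ$.

Resolve the charts as in (\ref{atlas.say}). Resolution commutes with smooth morphisms, so over a neighborhood of $S$ we get charts $V\times\tilde T$, with $\tilde T$ smooth. The group $\rho(H)$ acts freely outside $\{0\}\times\tilde T$, and the points over $\sing(X^\circ)$ are dense in $\{0\}\times\tilde T$. So the quotient has the required properties.

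If $G\subset\SL_2$, then we are in case (\ref{groups.say}.3) with $m=1$, and $\rho(H)\subset\SL_2$. Every nontrivial element of a stabilizer then has age at least 1. So the singularities are canonical by the Reid--Tai criterion. \qed
\end{say}

\begin{say}[Proof of (\ref{codim2.thm}.1) $\Rightarrow$ (\ref{codim2.thm}.2)]
The argument is close in spirit to the fixed point method of \cite{RY}. Let $G$ be as in (\ref{groups.say}.4--5), and set
$$
x:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\mbox{and}\quad y:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Both normalize $G$, and their commutator is $-1\in G$. They also normalize a cyclic Sylow 2-subgroup $\langle g\rangle\subset G$; in case (\ref{groups.say}.5) take for $g$ a scalar multiple of $y$. Since $|\det(G)|$ is even, $\det g\neq1$. In particular, $g$ has order at least 4.

Let $\Gamma\subset\GL_2\times\GL_2$ be generated by $G\times\{1\}$, $(x,\diag(-1,1))$ and $(y,\diag(1,-1))$. Set
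$$
X:=\PP^4/\Gamma\ \supset\ X^\circ:=\bigl(\C^2\times(\C^*)^2\bigr)/\Gamma.
$$
Since $\Gamma/G\cong(\Z/2)^2$ acts freely on $(\C^*)^2$, every singularity of $X^\circ$ is $\C^2/G\times\C^2$. Assume that there is a $Y$ as in (\ref{codim2.thm}.1). It is projective. Along $\sing(X^\circ)$, its homogeneous coordinates are given by polynomials in the coordinates $t_1,t_2$ of $(\C^*)^2$. On the tori
$$
|t_1|=\delta,\quad|t_2|=\delta^{\sqrt2},
$$
one of the monomials that occur dominates all others as $\delta\to0$. So the images of these tori shrink to a point of $\sing(Y)$. Let $H$ be its stabilizer in a standard chart. The preimage of $\sing(Y)$ is a linear subspace of codimension 2, and $H$ acts freely outside it. So $H$ is isomorphic to a small subgroup of $\GL_2$. It has only one involution, hence its 2-subgroups are cyclic or generalized quaternion.

The image of the chart contains a thin tube around one of the tori. The fundamental group of the smooth part of the tube is $\Gamma\times_{(\Z/2)^2}\Z^2$. It maps to $H$, injectively on $G$. Taking suitable odd powers of the images of the two generators over $x$ and $y$, we get $x',y'\in H$ of 2-power order. Their commutator is $-1\in G$, and they act on $G$ as $x$ and $y$ do.

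Thus $\langle g,x',y'\rangle$ is a nonabelian 2-group, hence generalized quaternion. In such a group every element is conjugate to its inverse. Therefore $g$ and $g^{-1}$ are conjugate in $\GL_2$. Both eigenvalues of $g$ have order at least 4, so they must be inverse to each other. This contradicts $\det g\neq1$. \qed
\end{say}

\end{document}
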